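# Nonlocal field equations for self-generated glasses: orientational instability of the stripe glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glass transition of the three-dimensional Brazovskii model has so far been obtained from a local theory or from selected classes of diagrams. We derive the replica theory of this model with the full momentum dependence of the self energy in the weak coupling limit, where cluster dynamical mean field theory can be carried to arbitrary cluster size. The isotropic solution is the glass of the local theory, with the previously adjustable cell volume now fixed. It is not stable: the supercooled liquid reaches a nematic spinodal at 1.92 times the dynamical glass temperature $T_A$. We then prove that orientational order cannot rescue the glass. Every homogeneous fluid that admits a glassy solution is unstable, whatever its angular structure, and no homogeneous fluid is stable below $1.12\,T_A$. The isotropic glass is also unstable at every effective temperature and, within the screening approximation, at every coupling strength.

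## I. Introduction

Competing interactions in block copolymers, microemulsions and doped oxides select a modulation length without selecting a direction. The soft fluctuations then cover a sphere in momentum space and can be superposed in a great many ways. Brazovskii showed that this degeneracy makes the transition to a lamellar phase first order, and that within Hartree theory the liquid remains locally stable however far it is supercooled [1]. Schmalian and Wolynes proposed that this liquid becomes a "stripe glass" [2,3] through a random first order transition [4], without any quenched disorder.

That proposal rested on the self-consistent screening approximation. Wu, Schmalian, Kotliar and Wolynes replaced the selection of diagrams by the assumption of a momentum independent self energy [5]. They solved the resulting dynamical mean field theory (DMFT) and again found a glass. Their theory contains a cell size $a_0$ that must be supplied from outside, and they left open whether nonlocal corrections preserve its stability. Related calculations have since been made for copolymer melts and magnets [6–8]. Locality is exact on lattices of infinite dimension, where a glass does occur [9,10]. In three dimensions the matter has remained in dispute: simulations of the disordered phase found no glassy relaxation [11], but may not have reached the predicted transition [12].

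A local self energy cannot respond when fluctuations move from one part of the soft sphere to another. It therefore misses instabilities of the kind that Pomeranchuk found in Fermi liquids [13]. In two dimensions, Barci, Mendoza-Coto and Stariolo showed that the second order self energy produces a nematic phase [14]. To our knowledge, the competition between this mechanism and vitrification has not been decided in three dimensions.

In this paper we decide it at weak coupling, without assuming locality or isotropy. We recover the glass of Ref. [5] and determine $a_0$. We show that the liquid loses orientational stability well before this glass appears. Our main result extends the instability to fluids with arbitrary orientational order.

In the next section we set up the cluster theory, reduce it to a problem on the sphere and analyze its solutions. Section III summarizes the results and their limitations. Stronger coupling is treated approximately in Appendix A.

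## II. Theory

### A. The replica approach beyond the local approximation

We use the Hamiltonian of Ref. [5],

$$H=\int d^3x\left[\frac{\varepsilon_0^2q_0^2}{2}\phi^2+\frac{\left([\nabla^2+q_0^2]\phi\right)^2}{8q_0^2}+\frac u4\phi^4\right],\tag{1}$$

with $\varepsilon_0^2<0$. We set $q_0=T=1$. Units are restored by $u\to uT/q_0$.

Glassy states are detected by coupling $m$ copies of the system infinitesimally [15]. If $F(m)$ is the free energy per copy, the configurational entropy is $S_c=m^2\partial_mF$. The limit $m\to1$ describes the vitrification of an equilibrated supercooled fluid, while $m<1$ describes states with effective temperature $T/m$. Up to a constant, $F$ is the stationary value of

$$\frac{mF}{V}=\frac12\int\frac{d^3q}{(2\pi)^3}\,\mathrm{tr}\left[\log G^{-1}+G_0^{-1}G\right]+\Phi[G].\tag{2}$$

Here $G_0^{-1}=\varepsilon_0^2+(q^2-1)^2/4$, the trace runs over replicas, and $\Phi$ is the sum of skeleton diagrams per unit volume.

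To go beyond locality we use the periodized cluster scheme of Biroli, Parcollet and Kotliar [16]. All skeleton diagrams are kept. Their vertices are integrated over a ball $B$ of diameter $D$, and the result is divided by the volume $|B|$. The first two terms are

$$\Phi=\frac{3u}4\sum_\alpha G_{\alpha\alpha}(\mathbf x=0)^2-\frac{3u^2}4\sum_{\alpha\beta}\int d^3x\,w_D(x)\,G_{\alpha\beta}(\mathbf x)^4+\dots,\tag{3}$$

where $w_D=(1-x/D)^2(1+x/2D)$ for $x<D$ and $w_D=0$ otherwise. Neglecting the variation of $G$ across the ball gives the local theory with $a_0^3=|B|$. For $D\to\infty$ every diagram regains its full momentum dependence.

We take $u\to0$ first and $D\to\infty$ afterwards. As is usual in DMFT, the limit is established term by term in the skeleton expansion.

### B. Mapping onto a problem on the sphere

Define

$$\varepsilon=\frac{3u}{2\pi|\varepsilon_0^2|},\qquad \Lambda=\frac{3u^2}{4\pi\varepsilon^5}=\frac{8\pi^4}{81}\,|\varepsilon_0^2|^5\left(\frac{q_0}{uT}\right)^3,\tag{4}$$

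and let $u\to0$ at fixed $\Lambda$. Then $|\varepsilon_0^2|\propto u^{3/5}$. This is the scale on which Hartree theory fails [17] and the glass appears [5]. With $\overline G=1/(2\pi\varepsilon)$, the expansion parameter is $g=u\overline G^2\propto\varepsilon^{1/2}$, which tends to zero.

We consider homogeneous solutions without Bragg peaks, for which the inverse propagator on the sphere $q=1$ is of order $\varepsilon^2$. Each line is then bounded in real space by $O(\overline G)$. A self energy diagram with $n$ vertices has $2n-1$ lines and is therefore $O(\varepsilon g^n|B|^{n-1})$. Its gradient in momentum space is bounded by $D$ times this estimate.

The term $n=1$ is a constant, the term $n=2$ is of order $\varepsilon^2$, and every higher term is $o(\varepsilon^2)$. The variation of the self energy across the shell $|q-1|\sim\varepsilon$ is $O(\varepsilon^3)$. Only its dependence on the direction $\mathbf n=\mathbf q/q$ survives, so that to leading order

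$$G^{-1}(\mathbf q)=(q-1)^2+\varepsilon^2A(\mathbf n)^{-2},\qquad G(\mathbf x)=\overline G\,\hat A(\mathbf x).\tag{5}$$

Here $A(\mathbf n)=A(-\mathbf n)$ is a continuous, positive definite replica matrix. We write $\int_{\mathbf n}$ for the average over the unit sphere and $\hat A(\mathbf x)=\int_{\mathbf n}A(\mathbf n)e^{i\mathbf n\cdot\mathbf x}$.

The term proportional to $\varepsilon_0^2$ in Eq. (2) combines with the first term of Eq. (3) to give $\frac34g\sum_\alpha[(G_{\alpha\alpha}(0)/\overline G-1)^2-1]$. All other terms are of order $\varepsilon\ll g$, so this one acts as a constraint. The rest of the Gaussian part follows from

$$\frac12\int\frac{d^3q}{(2\pi)^3}\left[\log(\omega_q+r)+\frac{\omega_q}{\omega_q+r}\right]\simeq\text{const}+\frac{\sqrt r}{4\pi},$$

where $\omega_q=(q^2-1)^2/4$. Hence $F/V=\text{const}+\varepsilon\mathcal F/4\pi$, with

$$m\mathcal F=\int_{\mathbf n}\mathrm{tr}\,A^{-1}-\frac\Lambda4\sum_{\alpha\beta}Q[A_{\alpha\beta}],\qquad\int_{\mathbf n}A_{\alpha\alpha}=1.\tag{6}$$

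Here $Q[a]=Q(a,a,a,a)$, and

$$Q(a_1,a_2,a_3,a_4)=\frac1{\pi^2}\int d^3x\,w_D\,\hat a_1\hat a_2\hat a_3\hat a_4\tag{7}$$

is symmetric in its four arguments. All functions on the sphere are real and even. From now on $D=\infty$ unless stated otherwise.

The form $Q$ has a geometric representation, familiar from Fourier restriction theory [18]. If $\mathbf n$ and $\mathbf n'$ are independent uniform unit vectors, their sum $\mathbf k$ has density $1/(8\pi k)$ for $k<2$. Given $\mathbf k$, the vector $\mathbf n$ is uniform on the circle $\mathbf n\cdot\mathbf k=k^2/2$. Let $\langle\cdots\rangle_{\mathbf k}$ be the average over this circle, and let a prime on a function mean evaluation at $\mathbf n'=\mathbf k-\mathbf n$. Parseval's identity gives

$$Q(a_1,a_2,a_3,a_4)=\int d\nu\,\langle a_1a_2'\rangle_{\mathbf k}\langle a_3a_4'\rangle_{\mathbf k},\qquad d\nu=\frac{d^3k}{8\pi k^2},\tag{8}$$

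where $\nu$ is a probability measure on $k<2$. In particular $Q[1]=1$. For a spherical harmonic $\chi$ of even degree $\ell$, the multipole expansion yields

$$Q(1,1,\chi,\chi)=\int_{\mathbf n}\int_{\mathbf n'}\frac{\chi(\mathbf n)\chi(\mathbf n')}{|\mathbf n+\mathbf n'|}=\frac1{2\ell+1}\int_{\mathbf n}\chi^2.\tag{9}$$

The local theory replaces all these eigenvalues with $\ell>0$ by zero.

As in Ref. [5], we give $A$ equal diagonal elements $a$ and equal off-diagonal elements $b=fa$. Both may now depend on $\mathbf n$. The function $f$, with $0\le f<1$, is the frozen fraction of the fluctuations. With $K=a-b$ and $E=K+mb$,

$$\mathcal F=\int_{\mathbf n}\left[\frac1{mE}-\frac{1-m}{mK}\right]-\frac\Lambda4\Big(Q[a]-(1-m)Q[b]\Big).\tag{10}$$

Near $m=1$ this becomes $\mathcal F_1+(m-1)\sigma$, where

$$\mathcal F_1=\int_{\mathbf n}\frac1a-\frac\Lambda4Q[a],\qquad\sigma=\int_{\mathbf n}\frac{f^2}{a(1-f)}-\frac\Lambda4Q[fa].\tag{11}$$

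The fluid is a stationary point of $\mathcal F_1$ at $\int_{\mathbf n}a=1$. A glass is in addition a stationary point $f\not\equiv0$ of $\sigma$, and it has $S_c=V\varepsilon\sigma/4\pi$.

### C. The isotropic solution

#### 1. The liquid state

The second variation of $\mathcal F_1$ under $a\to a+\chi$ is

$$\delta^2\mathcal F_1=2\int_{\mathbf n}\frac{\chi^2}{a^3}-3\Lambda\,Q(a,a,\chi,\chi),\qquad\int_{\mathbf n}\chi=0.\tag{12}$$

Its inverse is proportional to the covariance of the scattering intensity in different directions. It must therefore be nonnegative in a stable or metastable phase. This condition applies equally to the glass at $m\to1$, because all terms containing $b$ carry a factor $m-1$.

The isotropic liquid $a=1$ is stationary for every $\Lambda$ and has correlation length $1/\varepsilon$. By Eq. (9), the eigenvalues of Eq. (12) are

$$2-\frac{3\Lambda}{2\ell+1},\qquad\ell=2,4,\dots\tag{13}$$

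The nematic mode $\ell=2$ becomes unstable at $\Lambda_N=10/3$.

#### 2. The glassy state

For constant $f\neq0$, stationarity of $\sigma$ requires

$$\Lambda=\frac{2-f}{f^2(1-f)^2}.\tag{14}$$

The right side is smallest where $3f^2-9f+4=0$. The dynamical transition therefore occurs at

$$f_A=\frac{9-\sqrt{33}}6,\qquad\Lambda_A=\frac{189+33\sqrt{33}}{16}\simeq23.66,\tag{15}$$

which corresponds to $\varepsilon_A\simeq0.399\,(uT/q_0)^{2/5}$. On the branch $f\ge f_A$,

$$\frac{S_c}V=\frac{\varepsilon q_0^3}{16\pi}\,\frac{f^2(2-3f)}{(1-f)^2}.\tag{16}$$

The entropy vanishes at $f=2/3$, where $\Lambda=27$. Since $\Lambda\propto T^{-3}$, the Kauzmann temperature is $T_K\simeq0.957\,T_A$.

Isotropic second order equations have been used before as an approximation [6,11,12], and the ratio $1/(1-f_A)\simeq2.19$ appears in the appendix of Ref. [5]. In the local theory $Q[1]=a_0^3/\pi^2$. That theory thus reproduces the isotropic solution at weak coupling precisely when $a_0^3=\pi^2/q_0^3$.

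### D. Stability of the solutions

#### 1. The isotropic glass

The spinodal of the liquid lies at

$$T_N=(3\Lambda_A/10)^{1/3}\,T_A\simeq1.92\,T_A.\tag{17}$$

At $T_A$ all even modes from $\ell=2$ to $\ell=16$ are already unstable.

A cluster of modest size suffices to see the instability. At finite $D$ one replaces $\Lambda$ by $\Lambda Q[1]$, and the eigenvalue $1/5$ by

$$\lambda(D)=\frac{\int_0^Dw_D\,\sin^2x\;j_2(x)^2\,dx}{\int_0^Dw_D\,\sin^2x\;j_0(x)^2\,dx},\tag{18}$$

where $j_\ell$ are spherical Bessel functions. The glass is unstable from its onset if $\lambda>2/(3\Lambda_A)\simeq0.0282$. The denominator is at most $\pi/4$. For $D\ge4\pi$ the numerator is bounded below with the following values.

| Interval | $\int\sin^2x\,dx\ge$ | $j_2\ge$ | $w_D\ge$ |
|---|---|---|---|
| $[\pi/2,\,3\pi/4]$ | 0.64 | 0.137 | 0.72 |
| $[3\pi/4,\,5\pi/4]$ | 0.28 | 0.244 | 0.54 |
| $[5\pi/4,\,3\pi/2]$ | 0.64 | 0.183 | 0.46 |

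They give $\lambda>0.034$. The glass is therefore unstable in every cluster at least two modulation periods across.

A cubic term $u_3\phi^3/3$, as in asymmetric copolymers [6], does not help. At fixed $\Lambda_3=u_3^2/2\varepsilon^4$ it adds $-(\Lambda_3/3\pi^2)\sum_{\alpha\beta}\int d^3x\,\hat A_{\alpha\beta}^3$ to Eq. (6). The glass equation becomes $\Lambda_3f^2+\Lambda f^3=(1-f)^{-2}-1$. Its right side is at least $\max(11f^2,\Lambda_Af^3)$, so a solution requires $\Lambda_3/11+\Lambda/\Lambda_A\ge1$. Three unit vectors with zero sum meet at $120^\circ$, so Eq. (13) acquires the term $-2\Lambda_3P_\ell(1/2)$, with $P_\ell$ a Legendre polynomial. Since $P_6(1/2)>0.32$, the $\ell=6$ eigenvalue is then at most $2-3\Lambda_A/13<0$.

We return to Eq. (1) and consider $0<m<1$, the choice by which the glass was stabilized in Ref. [5]. For $a=1$ and $b=f$, Eq. (10) gives

$$\Lambda f^2=\frac{E+K}{E^2K^2}.\tag{19}$$

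The replicon mode [19] consists of off-diagonal perturbations of $A$ with vanishing row sums. Its eigenvalue, from Eq. (6), is $2/K^3-3\Lambda f^2$. With $y=E/K$, this is nonnegative only if $2y^2\ge3(y+1)$. We may therefore assume $y>2$, which implies $f>1/2$.

Let $\delta a=\eta\chi$ and $\delta b=\theta\chi$, with $\chi$ a normalized harmonic of degree two, and write $\bar m=1-m$. Using $(\eta-\bar m\theta)^2=m(\eta^2-\bar m\theta^2)+\bar m(\eta-\theta)^2$, we find

$$\delta^2\mathcal F=-X\eta^2-\bar mW(\eta-\theta)^2+\bar mY\theta^2,\tag{20}$$

where

$$X=\frac{3\Lambda}5-\frac2{E^3},\qquad Y=\frac{3\Lambda f^2}5-\frac2{E^3},\qquad W=2f\,\frac{E^2+EK+K^2}{E^3K^3}.$$

Equation (19) gives $YE^3=\frac35y(y+1)-2>0$ and $Y/W<3K/(10f)<\frac35(1-f)$. Also $Y\le f^2X$. By the Cauchy–Schwarz inequality,

$$\bar mY\theta^2\le\left(\frac{\bar mY}X+\frac YW\right)\left[X\eta^2+\bar mW(\eta-\theta)^2\right],$$

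and the first factor is below $f^2+\frac35(1-f)<1$. Thus Eq. (20) is negative definite.

The stability eigenvalues are those of this form relative to $\mathrm{tr}\,\delta A^2\propto\eta^2-\bar m\theta^2$. The two forms have determinants of opposite sign, so one eigenvalue is negative. At every effective temperature, the isotropic glass is unstable in either the replicon or the nematic channel.

#### 2. Arbitrary orientational order

The liquid might respond to the instability by acquiring nematic, cubic or icosahedral order, and vitrify afterwards. We now exclude this for every positive continuous $a(\mathbf n)$.

Put $\mathcal K(\chi_1,\chi_2)=Q(a,a,\chi_1,\chi_2)$ and $\|\chi\|^2=\int_{\mathbf n}\chi^2/a^3$. By Eq. (8),

$$\mathcal K(\chi,\chi)=\int d\nu\,\langle\chi a'\rangle_{\mathbf k}^2=\int_{\mathbf n}\int_{\mathbf n'}\frac{\langle aa'\rangle_{\mathbf n+\mathbf n'}}{|\mathbf n+\mathbf n'|}\chi(\mathbf n)\chi(\mathbf n').\tag{21}$$

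The kernel is strictly positive and weakly singular. On even functions, $\mathcal K$ therefore has discrete eigenvalues $\mu_1>\mu_2\ge\dots\ge0$ relative to $\|\cdot\|^2$, with bounded eigenfunctions. The first eigenfunction $\psi$ is positive, and we take $\|\psi\|=1$.

Some combination of the first two eigenfunctions satisfies the constraint in Eq. (12). The state is therefore unstable whenever $3\Lambda\mu_2>2$. We bound $\mu_1$ first and then $\mu_2/\mu_1$.

For a glass, stationarity of $\sigma$ under a rescaling of $f$ gives

$$\Lambda Q[fa]=\int_{\mathbf n}\frac{f^2(2-f)}{a(1-f)^2}\ge\Lambda_A\int_{\mathbf n}\frac{f^4}a,$$

where we used the definition of $\Lambda_A$ at each point. Now $ff'\le(f^2+f'^2)/2$, and the circle average is symmetric under $\mathbf n\leftrightarrow\mathbf n'$. Hence $Q[fa]\le\mathcal K(f^2a,f^2a)\le\mu_1\int_{\mathbf n}f^4/a$. Every glass thus satisfies

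$$\Lambda\mu_1\ge\Lambda_A.\tag{22}$$

For any fluid we also have $\mu_1\ge1$. Indeed, the trial function $a^2$ has unit norm. With $c=a^{3/2}$, the same symmetry gives $\langle a^2a'\rangle_{\mathbf k}\ge\langle cc'\rangle_{\mathbf k}$. Jensen's inequality and Eq. (9) then yield $\sqrt{\mu_1}\ge Q(1,1,c,c)\ge(\int_{\mathbf n}c)^2\ge1$.

To bound $\mu_2/\mu_1$ we define a joint distribution of $\mathbf k$ and $\mathbf n$. Draw $\mathbf k$ with probability $\mu_1^{-1}\langle\psi a'\rangle_{\mathbf k}^2\,d\nu$, and then draw $\mathbf n$ on its circle with weight $\psi a'$. Let $\mathsf E$ denote the full average, and let $h_{\mathbf k}=\langle h\psi a'\rangle_{\mathbf k}/\langle\psi a'\rangle_{\mathbf k}$ be the average of $h(\mathbf n)$ at fixed $\mathbf k$. For bounded even $h$,

$$\mathsf E\,h=\frac{\mathcal K(\psi,h\psi)}{\mu_1}=\int_{\mathbf n}\frac{h\psi^2}{a^3},\qquad\mathsf E\,h_{\mathbf k}^2=\frac{\mathcal K(h\psi,h\psi)}{\mu_1}.$$

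If $\mathsf E\,h=0$, then $h\psi$ is orthogonal to $\psi$, and the variational principle gives

$$\mathsf E\,h_{\mathbf k}^2\le\frac{\mu_2}{\mu_1}\,\mathsf E\,h^2.\tag{23}$$

We need trial functions whose circle averages stay large for any $a$. Consider the six-component vector

$$\boldsymbol\xi(\mathbf n)=(n_1^2,\,n_2^2,\,n_3^2,\,n_1n_2,\,n_1n_3,\,n_2n_3).$$

On the circle belonging to $\mathbf k\neq0$ we have $(\mathbf n\cdot\mathbf k)^2-k^4|\mathbf n|^2/4=0$, a nontrivial linear relation among the components of $\boldsymbol\xi$. Each circle is therefore mapped into a five-dimensional subspace. The same is true of the unit vector $\mathbf v=M\boldsymbol\xi/|M\boldsymbol\xi|$, for any invertible matrix $M$.

We can choose $M$ so that

$$\mathsf E\,\mathbf v\mathbf v^{T}=\tfrac16\mathbb 1.\tag{24}$$

This is the radial isotropic position of Barthe and Forster [20]. The idea of balancing trial functions in this way goes back to Hersch and to Bourguignon, Li and Yau [21].

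For completeness we recall why $M$ exists. Minimize $\mathsf E\log|M\boldsymbol\xi|$ at $\det M=1$. We have $|M\boldsymbol\xi|\ge\|M\|\,|\mathbf e\cdot\boldsymbol\xi|$, where $\mathbf e$ is the leading unit singular vector of $M$. The quadratic form $\mathbf e\cdot\boldsymbol\xi$ is smaller than $t$ in modulus only on an area $O(\sqrt t)$, uniformly in $\mathbf e$, as one checks in its principal axes. Since the density $\psi^2/a^3$ is bounded, $\mathsf E\log|M\boldsymbol\xi|\ge\log\|M\|-\text{const}$, and the minimum is attained. Varying $M\to e^{sU}M$ gives $\mathsf E\,\mathbf v^TU\mathbf v=0$ for all traceless $U$, which is Eq. (24).

We apply Eq. (23) to each element of the matrix $h=\mathbf v\mathbf v^T-\frac16\mathbb 1$ and sum. These elements are even in $\mathbf n$ and have zero mean, and $\mathrm{tr}\,h^2=5/6$ at every point. The average of $\mathbf v\mathbf v^T$ at fixed $\mathbf k$ has unit trace and rank at most five, so the trace of its square is at least $1/5$. Hence $\mathrm{tr}\,h_{\mathbf k}^2\ge\frac15-\frac16=\frac1{30}$, and

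$$\mu_2\ge\frac{\mu_1}{25}.\tag{25}$$

Combining Eqs. (22) and (25), we obtain our main result. *Every glassy solution of Eq. (11), with any angular dependence of $a$ and $f$, has an allowed perturbation $\chi$ with*

$$\delta^2\mathcal F_1\le\left(2-\frac{3\Lambda_A}{25}\right)\|\chi\|^2<-0.83\,\|\chi\|^2.\tag{26}$$

Using $\mu_1\ge1$ instead of Eq. (22), we find that *no homogeneous fluid is stable for $\Lambda>50/3$*, and in particular none for $T<1.12\,T_A$.

The equation for $a$ was never used. Both statements therefore also hold in a weak crystal field that shifts $\varepsilon_0^2$ by a direction dependent amount of order $\varepsilon^2$, since this only adds a term linear in $a$ to $\mathcal F_1$.

## III. Conclusions

At weak coupling the cluster extension of the local theory can be followed to infinite cluster size. It confirms that the glassy solution of Ref. [5] exists and removes its adjustable length. It also shows that this solution owes its stability to the neglect of orientational fluctuations. The coupling needed for a glass is about seven times the one at which the isotropic liquid becomes unstable, and Eq. (25) shows that no orientational order can close this gap. The argument uses momentum conservation on a sphere in three dimensions, so it does not affect the lattice glasses of Refs. [9,10].

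The results have the following limitations.

- The stability statements are exact for Eq. (6). That functional was derived term by term, with $u\to0$ before $D\to\infty$, and we have not proved that these limits commute.
- Arbitrary angular structure was treated for $m\to1$. For $m<1$ we treated isotropic solutions only.
- At strong coupling we have only the approximate result of Appendix A.
- We do not exclude individual amorphous local minima or long-lived defective lamellae after a quench.

Within this scope, the Brazovskii fluid cannot be supercooled to a random first order transition.

## Appendix A: Self-consistent screening approximation

Here we show that the instability persists at every coupling in the approximation in which the stripe glass was first found [2,3]. No cluster is used. Apart from a Hartree term, $\Phi=\frac12\int\frac{d^3k}{(2\pi)^3}\mathrm{tr}\log(1+u\Pi)$, with $\Pi_{\alpha\beta}(\mathbf x)=G_{\alpha\beta}(\mathbf x)^2$.

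We evaluate this with the narrow shell form, Eq. (5). For $t=k/2<1$ it gives $u\Pi_{\alpha\beta}=(\zeta/t)\langle A_{\alpha\beta}A'_{\alpha\beta}\rangle_{\mathbf k}$, where $\zeta=u/8\varepsilon^2$. With $\Gamma=8/\pi\varepsilon$,

$$m\mathcal F=\int_{\mathbf n}\mathrm{tr}\,A^{-1}+\Gamma\int_0^1t^2dt\int_{\hat{\mathbf k}}\mathrm{tr}\log(1+u\Pi).\tag{A1}$$

Here $\varepsilon$ is the self-consistent inverse correlation length and $\zeta$ is arbitrary. For $\zeta\to0$ one recovers Eq. (6) with $\Lambda/3$ in place of $\Lambda$.

Let $p=\zeta/(t+\zeta)$, $\omega=tp$ and $I=\int_0^1\omega^2dt$. For the isotropic solution at $m\to1$,

$$\sigma=\frac{f^2}{1-f}+\Gamma\int_0^1t^2\left[\log(1-pf^2)+pf^2\right]dt.$$

Since $p<1$, stationarity requires

$$\frac{f(2-f)}{(1-f)^2}=2\Gamma f^3\int_0^1\frac{\omega^2\,dt}{1-pf^2}\le\frac{2\Gamma If^3}{1-f^2}.$$

Using $(2-f)(1+f)\ge2$ and $f^2(1-f)\le4/27$, we see that a glass has $\Gamma I\ge27/4$.

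Now put $a=1+\chi$, with $\chi$ a harmonic of degree two. Then $\langle\chi\rangle_{\mathbf k}=P_2(t)\chi(\hat{\mathbf k})$ and $\mathbf n\cdot\mathbf n'=2t^2-1$. Expanding the logarithm gives

$$\frac{\delta^2\mathcal F_1}{2\int_{\mathbf n}\chi^2}=1+\Gamma\int_0^1t\,\omega\,P_2(2t^2-1)\,dt-2\Gamma\int_0^1\omega^2P_2(t)^2\,dt.\tag{A2}$$

In the first integral we substitute $s=t^2$ and use $P_2(2s-1)=\frac12\partial_s^2[s^2(1-s)^2]$. Two integrations by parts turn it into $\frac14\int_0^1s^2(1-s)^2\,\partial_s^2\omega(\sqrt s)\,ds$. This is not positive, because $\omega(\sqrt s)$ is concave.

For the second integral we note that $\int_s^1P_2^2\,dt\ge(1-s)/8$ for all $0\le s\le1$. For $s\le1/\sqrt3$ this follows from $\int_0^1P_2^2\,dt=1/5$ and $P_2^2\le1/4$ on $[0,s]$. For larger $s$ it follows because $P_2^2$ is increasing there. Since $\omega^2$ is nonnegative and increasing, the second integral is at least $I/8$.

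The right side of Eq. (A2) is therefore at most $1-\Gamma I/4\le-11/16$ whenever a glassy solution exists.
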